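\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\bf Local String Models and Diagonal del Pezzo Divisors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}
The smallest embeddings of del Pezzo quiver models in the Large Volume Scenario (LVS) need diagonal del Pezzo divisors. It was conjectured in 2021 that no Calabi-Yau manifold from the Kreuzer-Skarke list has a diagonal $dP_n$ with $1\leq n\leq5$. We prove this for all Hodge numbers, triangulations and divisors, toric or not. For $1\leq n\leq4$ we extend it to complete intersections of any codimension in any toric variety. We then construct Calabi-Yau orientifolds with an exchanged pair of $dP_2$, $dP_3$ or $dP_4$ singularities and a small cycle for the LVS. The $dP_4$ example has four K\"ahler moduli, the least possible number. The other two have five, the least possible for toric complete intersections.

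\tableofcontents

\section{Introduction}

A gauge theory on D3 branes at a singularity becomes a candidate string vacuum only once it is placed in a compact space whose moduli can be fixed. For del Pezzo singularities in the LVS \cite{lvs}, this programme is reviewed in \cite{review}. The geometry it calls for \cite{cmq} is a Calabi-Yau (CY) threefold with two collapsed $dP_n$ surfaces exchanged by the orientifold involution, a third del Pezzo surface carrying a non-perturbative effect, and a large cycle. Extending the known embeddings to $dP_3$ and higher singularities, which have a richer flavour structure \cite{dkq}, is one of the open questions of \cite{review}.

The situation so far can be summarised as follows.
\begin{itemize}
\item Embeddings with moduli stabilisation were built for $dP_0$ and $dP_8$ in \cite{global}, and the $dP_0$ model was completed with explicit fluxes in \cite{flux}. The scan in \cite{global} of the Kreuzer-Skarke (KS) list \cite{ks} at $h^{1,1}=4,5$ gave suitable manifolds for every $n$ except $n=2,3,4$.

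\item Orientifolded quivers were later embedded for $dP_0$ \cite{oq} and $dP_5$ \cite{smq}. These models use divisors that are {\it diagonal} \cite{ckm}, so that a single modulus shrinks them. For $dP_5$ it was necessary to leave the KS list.

\item Cicoli, Garc\'ia Etxebarria, Quevedo, Schachner, Shukla and Valandro \cite{smq} conjectured that no KS threefold has a diagonal $dP_n$ with $1\leq n\leq5$. They checked this for $h^{1,1}\leq5$ and on $300\,000$ further geometries with $h^{1,1}\leq40$. The most recent survey known to us still reports it as an observation \cite{shukla}.

\item The CY condition by itself forbids none of these divisors. The primitive contractions of G.~and M.~Kapustka \cite{kapustka} provide a diagonal $dP_n$ for every $n$.
\end{itemize}

In this article we prove three results.
\begin{enumerate}
\item {\it No smooth CY hypersurface in a toric fourfold contains a diagonal $dP_n$ with $1\leq n\leq5$.} In particular the conjecture of \cite{smq} is true.

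\item {\it No smooth projective threefold that is a toric complete intersection, of any codimension, contains a diagonal $dP_n$ with $1\leq n\leq4$.} The threefold need not be CY, so this also applies to F-theory bases.

\item {\it The geometry required for an LVS embedding exists in the three missing cases $n=4,3,2$, with Hodge numbers $(4,36)$, $(5,41)$ and $(5,47)$ respectively.} The value of $h^{1,1}$ is minimal among all CY threefolds for $n=4$, and among toric complete intersections for $n=2,3$.
\end{enumerate}

The first two results complete the following table. The positive entries are known \cite{smq,shukla,kapustka} and the negative ones are proved here.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\multicolumn{4}{c}{\it Existence of Diagonal del Pezzo Divisors in CY Threefolds}\\
\hline
Surface & KS list & Toric complete intersections & All CYs\\
\hline
$\PP^2$, $\PP^1\times\PP^1$, $dP_{6,7,8}$ & Yes & Yes & Yes\\
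$dP_5$ & {\bf No} & Yes & Yes\\
$dP_{1,2,3,4}$ & {\bf No} & {\bf No} & Yes\\
\hline
\end{tabular}
\end{center}

Section 2 gives the definitions, and sections 3 and 4 the proofs. Section 5 adds branes to the new manifolds and discusses the K\"ahler moduli under the usual effective field theory assumptions. We do not construct explicit three-form fluxes or a de Sitter uplift for these models.

\section{Diagonal Divisors and the Minimal Set-up}

Let $S$ be a smooth del Pezzo surface in a smooth projective threefold $X$, and write $h=-K_S$. We call $S$ {\it diagonal} if every divisor class of $X$ restricts to a rational multiple of $h$. For a CY manifold this is equivalent to the usual condition on the intersection numbers,
\begin{equation}\label{diag}
\kappa_{sss}\,\kappa_{sij}=\kappa_{ssi}\,\kappa_{ssj}\qquad\mbox{for all } i,j.
\end{equation}
Indeed $S|_S=-h$, so with $x_i=D_i|_S$ equation (\ref{diag}) reads $h^2\,(x_i\cdot x_j)=(h\cdot x_i)(h\cdot x_j)$. By the Hodge index theorem the case $i=j$ forces $x_i\propto h$. The converse is immediate.

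We will say that a CY threefold $X$ is an {\it LVS geometry for $dP_n$} if it has:
\begin{itemize}
\item A holomorphic involution $\sigma$ with $\sigma^*\Omega=-\Omega$.
\item Three disjoint del Pezzo surfaces $S_1,S_2,D_s$, where $S_1\cong S_2\cong dP_n$ are exchanged by $\sigma$ and $D_s$ is invariant and diagonal.
\item A nef class $J$ with $J^3>0$ that vanishes on the curves in $S_1\cup S_2$ and on no others.
\end{itemize}
The last condition says that the two singularities can be reached at finite volume with nothing else collapsing.

The classes $J,S_1,S_2,D_s$ are linearly independent. Restricting a linear relation to $S_i$ shows that $S_i$ does not appear in it, which leaves $J=\lambda D_s$. A curve in $D_s$ would then give $\lambda<0$, while $J^3>0$ and $D_s^3>0$ give $\lambda>0$. If these four classes are a basis, then the only basis element that is non-trivial on $S_i$ is $S_i$ itself. Therefore
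\begin{equation}\label{minimal}
h^{1,1}(X)\geq4,\qquad\mbox{with equality only if $S_1$ and $S_2$ are diagonal.}
\end{equation}

Finally, a smooth projective threefold $X$ is a {\it toric complete intersection of codimension $c$} if there is a toric variety $\cA$ and a chain
\begin{equation}\label{chain}
X=X_c\subset X_{c-1}\subset\dots\subset X_0=\cA
\end{equation}
in which each $X_j$ is an effective Cartier divisor in $X_{j-1}$. A hypersurface is the case $c=1$. We assume nothing about genericity, positivity or favourability, and $\cA$ need not be compact. The definition covers the smooth KS hypersurfaces, whose ambient spaces are Gorenstein. It also covers all smooth complete intersections that avoid the ambient singularities, and the generalised complete intersections of \cite{gcicy}.

A local ring is regular if its quotient by a non-zero-divisor in the maximal ideal is regular. Hence every $X_j$, including $\cA$, is smooth along $X$.

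\section{The Obstruction in Toric Constructions}

Let $X$ be as in (\ref{chain}) and suppose that $S\cong dP_n$ is diagonal, with $1\leq n\leq5$. Its degree is $d=h^2=9-n$, and $c_2(S)=12-d$. Write $\cO(k)=K_S^{-k}$. Since $S$ contains a curve of degree one and ${\rm Pic}(S)$ is torsion free, every line bundle on $X$ restricts to $\cO(k)$ for an {\it integer} $k$.

The idea is to regard $S$ as having coordinates of weights $a_i$ and equations of degrees $b_j$. Its Chern classes require some equations to be non-linear. Its rigidity will allow us to eliminate all such equations for $n\leq4$, and all but the quadrics for $n=5$.

\subsection*{Step 1: Vanishing of cohomology}

Kodaira vanishing and Serre duality give
\begin{equation}\label{acm}
H^1(S,\cO(k))=0\qquad\mbox{for all }k\in\mathbb{Z}.
\end{equation}
We also need
\begin{equation}\label{bott}
H^1(S,T_S(k))=0\qquad\mbox{if}\quad
\begin{cases}
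n\leq4,\quad k\neq-1,\\
n=5,\quad k\notin\{-2,-1,0\}.
\end{cases}
\end{equation}
The first line is a known case of Bott vanishing \cite{totaro}, but we include a proof of both. Since $\Omega^1_S=T_S(-1)$, Serre duality exchanges $k$ and $-k-2$. It is then enough to treat $k\geq0$ for $n\leq4$, and $k\geq1$ for $n=5$.

Let $\Gamma\in|h|$ be a smooth elliptic curve. The bundle $T_S(k)|_\Gamma$ is an extension of $\cO_\Gamma(k+1)$ by $\cO_\Gamma(k)$, so it has no $H^1$ for $k\geq1$. Thus $H^1(T_S(k-1))\to H^1(T_S(k))$ is onto for $k\geq1$, and only the first value of $k$ needs checking.

\begin{itemize}
\item For $n\leq4$, vector fields on $S$ are those on $\PP^2$ that vanish at $n$ points in general position, so $h^0(T_S)=8-2n$. Riemann-Roch gives $\chi(T_S)=2d-10=8-2n$. Also $h^2(T_S)=h^0(\Omega^1_S(-1))=0$. Hence $H^1(T_S)=0$.

\item For $n=5$, $S$ is given in $\PP^4$ by $\sum x_i^2=\sum\lambda_ix_i^2=0$ with distinct $\lambda_i$ \cite{dolgachev}. The Euler sequence gives $H^1(T_{\PP^4}(1)|_S)=0$. By the normal bundle sequence, $H^1(T_S(1))$ is then spanned by pairs of cubics, and the pairs $g\,x_i\,(1,\lambda_i)$ with $g$ a quadric map to zero. A cubic monomial containing two different variables $x_i,x_j$ is therefore killed when multiplied by either $(1,\lambda_i)$ or $(1,\lambda_j)$, and these vectors span $\mathbb{C}^2$. The remaining monomials reduce to this case through $x_i^3=-x_i\sum_{j\neq i}x_j^2$. Hence $H^1(T_S(1))=0$.
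\end{itemize}

\subsection*{Step 2: Weights and degrees}

The tangent bundle of the smooth locus of $\cA$ is the quotient of a sum of line bundles by a trivial bundle. This is the toric Euler sequence \cite[Theorem 8.1.6]{cls}; a torus factor in $\cA$ only adds trivial summands. Restricted to $S$ it reads
\begin{equation}
0\to\cO^{\,r}\to\cE\to T_\cA|_S\to0,\qquad\cE=\bigoplus_i\cO(a_i).
\end{equation}
The chain (\ref{chain}) filters the normal bundle $\cN$ of $S$ in $\cA$ by the line bundles
\begin{equation}
\cO_X(S)|_S=\cO(b_0),\qquad\cO_{X_{j-1}}(X_j)|_S=\cO(b_j),\quad j=1,\dots,c.
\end{equation}
All extensions between them split by (\ref{acm}), so $\cN=\bigoplus_{j=0}^c\cO(b_j)$. If $X$ is CY then $b_0=-1$.

Let $\phi:\cE\to T_\cA|_S\to\cN$ be the composite map, which is onto. Its kernel $\cK$ sits in two exact sequences,
\begin{equation}\label{two}
0\to\cK\to\cE\stackrel{\phi}{\to}\cN\to0,\qquad 0\to\cO^{\,r}\to\cK\to T_S\to0.
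\end{equation}

\subsection*{Step 3: Eliminating equations}

Suppose that $H^1(T_S(-b_j))=0$ for some $j$. By the second sequence and (\ref{acm}), also $H^1(\cK(-b_j))=0$. The inclusion $\cO(b_j)\to\cN$ therefore lifts to a map $s:\cO(b_j)\to\cE$. In components,
\begin{equation}
\sum_i\phi_{ji}\,s_i=1,\qquad s_i\in H^0(\cO(a_i-b_j)),\quad\phi_{ji}\in H^0(\cO(b_j-a_i)).
\end{equation}
A term of this sum can be non-zero only if $a_i=b_j$. So some entry $\phi_{ji}$ is a non-zero constant. Row and column operations then split off an isomorphism $\cO(a_i)\to\cO(b_j)$ from $\phi$. Deleting these two summands leaves both sequences (\ref{two}) exact, with the same $\cK$.

We repeat this as long as possible. By (\ref{bott}), the degrees that survive satisfy
\begin{equation}\label{survive}
b_j=1\quad(n\leq4),\qquad b_j\in\{0,1,2\}\quad(n=5).
\end{equation}

\subsection*{Step 4: Chern classes}

Let a prime denote a sum over the surviving summands. From (\ref{two}) we have ${\rm ch}(\cE)-{\rm ch}(\cN)=r+{\rm ch}(T_S)$. In degrees one and two this gives
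\begin{equation}
{\sum}'a_i-{\sum}'b_j=1,\qquad\frac d2\Big({\sum}'a_i^2-{\sum}'b_j^2\Big)=\frac d2-(12-d).
\end{equation}
Combining the two equations,
\begin{equation}\label{key}
{\sum}'\,\frac{b_j(b_j-1)}2={\sum}'\,\frac{a_i(a_i-1)}2+\frac{12-d}{d}\;\geq\;\frac{12-d}{d},
\end{equation}
because $a(a-1)\geq0$ for every integer $a$.

For $n\leq4$ the left-hand side of (\ref{key}) vanishes by (\ref{survive}), while the right-hand side is positive. This contradiction proves result 2.

For $n=5$ the left-hand side is the number of surviving degrees equal to 2, and $(12-d)/d=2$. So at least two of $b_0,\dots,b_c$ equal 2. In a CY manifold $b_0=-1$, and therefore $c\geq2$. This proves result 1.

Together with (\ref{minimal}) we obtain a bound on global models. {\it An LVS geometry for $dP_n$ has $h^{1,1}\geq5$ if it is a toric hypersurface and $1\leq n\leq5$, or if it is a toric complete intersection and $1\leq n\leq4$.} This agrees with the scan of \cite{global}, where only $n=0,6,7,8$ survive at $h^{1,1}=4$.

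\subsection*{Flops evade the obstruction}

Result 1 does not extend to every birational phase of a KS threefold. Blow up $\PP^4$, with coordinates $x_1,\dots,x_4,w$, first at the point $x=0$ and then along the plane $x_1=x_2=0$. The result is a smooth toric subvariety of $\PP^4\times\PP^3\times\PP^1$ with ample anticanonical class $(2,2,1)$. Its general anticanonical hypersurface is a KS threefold, with $h^{1,1}=3$ by the Lefschetz theorem. The equation is $x_1g_1+x_2g_2=0$, where the $g_i$ are general quartics of degree at most two in $w$. This is birational to
\begin{equation}\label{flop}
t\,x_1=g_2,\qquad t\,x_2=-g_1\qquad\mbox{in }\PP(1,1,1,1,1,3).
\end{equation}

The variety (\ref{flop}) is smooth away from the curve $x=0$ by Bertini's theorem. On that curve the two equations have independent differentials wherever $t\neq0$. There are thus two singular points. The point $x=w=0$ is $\mathbb{C}^3/\mathbb{Z}_3$. The point $x=t=0$ has as tangent cone the cone over a smooth intersection of two quadrics.

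Blowing up both points gives a CY complete intersection of codimension two, with disjoint exceptional divisors $\PP^2$ and $dP_5$. It is related to the KS threefold by flops, so it also has $h^{1,1}=3$ \cite{kollar}. The hyperplane class and the two exceptional divisors are then a basis, and the $dP_5$ is diagonal. This also shows that the bound $c\geq2$ is attained, as was first found in \cite{smq}.

\section{Global Embedding of $dP_2$, $dP_3$ and $dP_4$}

We now prove result 3. We build the quotient $B=X/\sigma$ first and recover $X$ as its double cover, which is the description of exchange involutions used in F-theory lifts \cite{lifts}. The starting point is a del Pezzo threefold $Y$ of degree $d=9-n$:

\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$n$ & $d$ & $Y$ & $b_2(Y)$\\
\hline
4 & 5 & codimension three linear section of $Gr(2,5)$ & 1\\
3 & 6 & divisor of degree $(1,1)$ in $\PP^2\times\PP^2$ & 2\\
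2 & 7 & $\PP^3$ blown up at a point & 2\\
\hline
\end{tabular}
\end{center}

These are smooth rational threefolds with $b_3=0$ and $-K_Y=2H$, where $H^3=d$. The class $H$ embeds $Y$ in $\PP^{d+1}$ as an intersection of quadrics, and a smooth hyperplane section is a $dP_n$ \cite{ip}.

\subsection*{The base}

Choose a general linear form $\ell$ and a general quadric $q$. Let $B_1$ be the blow-up of $Y$ along the smooth curve $C=\{\ell=q=0\}$, with exceptional divisor $E$. By adjunction $C$ has genus $d+1$. Threefolds of this kind appear in the classification of almost Fano varieties \cite{jpr}. Explicitly,
\begin{equation}
B_1=\{u\,\ell=v\,q\}\subset\PP_Y(\cO\oplus\cO(H)).
\end{equation}
The surface $S=\{v=0\}$ is a copy of $\{\ell=0\}\cong dP_n$, of class $H-E$.

The $\PP^1$ bundle maps onto the cone over $Y$ in $\PP^{d+2}$. This map contracts $v=0$ to the vertex and is an isomorphism elsewhere. It sends $B_1$ to a quadric section $\bar B$ of the cone, contracting $S$ and nothing else. The hyperplane class of $\bar B$ pulls back to
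\begin{equation}
M=H+S=2H-E=-K_{B_1},\qquad M^3=2d.
\end{equation}

Let $B$ be the blow-up of $B_1$ at a general point $p$, with exceptional plane $G$. Then
\begin{equation}
L\equiv-K_B=M-2G,\qquad L^3=2d-8>0.
\end{equation}
We claim that $|L|$ has no base points. The argument is the classical one for double projection from a point \cite{ip}.

First, no line of $\bar B$ passes through $p$. Otherwise lines would cover $\bar B$. A general member of a covering family of rational curves on $B_1$ is free and has $-K$-degree at least two, whereas a line has degree one.

Now let $Q$ be a quadric containing $\bar B$, viewed as a bilinear form. The hyperplane $Q(p,\cdot)=0$ is tangent to $\bar B$ at $p$, so it defines a section of $L$. If all these sections vanished over a point $z\neq p$ of $\bar B$, the line $pz$ would lie on every $Q$. At the point of $G$ given by a tangent direction $y$, the section takes the value $-\frac12Q(y,y)$. If all of them vanished there, the line through $p$ in direction $y$ would lie on every $Q$. Both cases are impossible because $\bar B$ is an intersection of quadrics. This proves the claim.

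\subsection*{The double cover}

Let $\pi:X\to B$ be the double cover branched over a general $R\in|2L|$, and let $\sigma$ be the covering involution. By Bertini's theorem $R$ and $X$ are smooth. The main properties of $X$ are the following.

\begin{itemize}
\item {\it CY condition.} We have $K_X=\pi^*(K_B+L)=0$ and $\pi_*\cO_X=\cO_B\oplus K_B$. Since $B$ is rational, $h^{1,0}=h^{2,0}=0$ and $\sigma^*\Omega=-\Omega$.

\item {\it The exchanged pair.} $L$ is trivial on $S$ and has no base points, so $R$ misses $S$. Since $S$ is simply connected, $\pi^{-1}(S)$ consists of two disjoint copies $S_1,S_2$ of $dP_n$, exchanged by $\sigma$.

\item {\it The small cycle.} $R$ cuts $G$ in a smooth quartic. Hence $D_s=\pi^{-1}(G)$ is an invariant $dP_7$, disjoint from $S_1$ and $S_2$.

\item {\it The large cycle.} The class $D_b=\pi^*M$ is nef. It vanishes precisely on the curves in $S_1\cup S_2\cup D_s$. The only non-zero triple intersections among the four classes are
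\begin{equation}\label{int}
D_b^3=4d,\qquad D_s^3=2,\qquad S_1^3=S_2^3=d.
\end{equation}

\item {\it O-planes.} The fixed locus is an O7-plane $D_O\cong R$, of class $\pi^*L=D_b-2D_s$. There are no O3-planes.
\end{itemize}

\subsection*{Hodge numbers}

The even cohomology of $X$ is that of $B$. Thus $h^{1,1}_+=b_2(Y)+2$ and $h^{2,1}_+=g(C)=d+1$. The class $S_1-S_2$ is odd, and we now show that there are no other odd classes in $H^2(X)$.

Let $f:X\to X'$ be the birational morphism defined by a multiple of $D_O$. Suppose that $f$ contracts an irreducible surface $D$ to a point. Then $D_b=2D_s$ numerically on $D$, so $D_b^2\cdot D=2D_b\cdot D_s\cdot D=0$. The map $X\to\bar B$ therefore contracts $D$, which must be $S_1$, $S_2$ or $D_s$. The last is excluded because $D_O$ is ample on $D_s$.

The open set $U=X\setminus D_O$ is the preimage of an affine variety $U'\subset X'$. On an affine variety, a constructible sheaf has no cohomology in degrees above the dimension of its support \cite[\S3.1]{lazarsfeld}. The sheaf $R^kf_*\mathbb{Q}$ has support of dimension at most one for $k=1,2$, and finite support for $k=3,4$. In the Leray spectral sequence the only contribution to $H^4(U)$ is therefore $H^0(U',R^4f_*\mathbb{Q})$. This space has one generator for each of $S_1$ and $S_2$, so its odd part has dimension one.

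In the Gysin sequence $H^2(D_O)\to H^4(X)\to H^4(U)$ the first term is even, because $\sigma$ fixes $D_O$ pointwise. So the odd part of $H^4(X)$ has dimension at most one, and Poincar\'e duality gives $h^{1,1}_-=1$.

For the Euler number, the two blow-ups give $\chi(B)=2b_2(Y)+4-2d$. The branch surface has $K_R^2=2L^3=4d-16$. By Serre duality and Riemann-Roch, $\chi(\cO_R)=1+\chi(B,L)=4+\frac12L^3=d$. Noether's formula then yields
\begin{equation}
\chi(R)=8d+16,\qquad\chi(X)=2\chi(B)-\chi(R)=4b_2(Y)-12d-8.
\end{equation}
This determines the remaining Hodge numbers.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\multicolumn{6}{c}{\it The Three Orientifolds}\\
\hline
Singularity & $(h^{1,1},h^{2,1})$ & $(h^{1,1}_+,h^{1,1}_-)$ & $(h^{2,1}_+,h^{2,1}_-)$ & $\chi(X)$ & $\chi(D_O)$\\
\hline
$dP_4$ & $(4,36)$ & $(3,1)$ & $(6,30)$ & $-64$ & $56$\\
$dP_3$ & $(5,41)$ & $(4,1)$ & $(7,34)$ & $-72$ & $64$\\
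$dP_2$ & $(5,47)$ & $(4,1)$ & $(8,39)$ & $-84$ & $72$\\
\hline
\end{tabular}
\end{center}

\subsection*{The singular limit}

For $n=4$ the classes $D_b,D_s,S_1,S_2$ are a basis, and (\ref{int}) is the full intersection form. For $n=2,3$ we add the pull-back of a non-zero class $\eta\in H^2(Y)$ with $\eta\cdot H^2=0$. It is trivial on $D_s$, so $D_s$ is diagonal in all three cases. Its restriction to $S_i$ is orthogonal to $K_{S_i}$, and non-zero by the Lefschetz theorem.

The classes that vanish on $S_1$ and $S_2$ are therefore exactly
\begin{equation}\label{J}
J=t_bD_b-t_sD_s=\Big(t_b-\frac{t_s}2\Big)D_b+\frac{t_s}2\,D_O.
\end{equation}
For $0<t_s<2t_b$ this is a positive combination of two nef and big classes. A curve has zero volume only if it has degree zero against both $D_b$ and $D_O$, that is, only if it lies in $S_1\cup S_2$. Hence $X$ is an LVS geometry for $dP_n$. In terms of $\tau_b=2d\,t_b^2$ and $\tau_s=t_s^2$, its volume on this locus is
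\begin{equation}\label{vol}
\cV=\frac13\left(\frac{\tau_b^{3/2}}{\sqrt{2d}}-\tau_s^{3/2}\right).
\end{equation}

It remains to discuss minimality. For $n=4$ the bound (\ref{minimal}) is attained. The surfaces $S_i$ are then diagonal, so by result 2 this manifold has no description as a toric complete intersection.

For $n=2,3$ the manifold is a toric complete intersection. Indeed $B_1$ is one, inside the toric $\PP^1$ bundle over $Y$ or over $\PP^2\times\PP^2$ respectively. An automorphism of the base of this bundle, followed by a shift of $u$ by $v$ times a linear form, moves $p$ to a torus fixed point. The blow-up of the ambient space at $p$ is then toric, and $L$ extends to it. The double cover is one further equation in the total space of $L$. So these two examples attain the bound $h^{1,1}\geq5$ of section 3. This completes the proof of result 3.

\section{Branes and Moduli Stabilisation}

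We now check the tadpole and Freed-Witten conditions, as in \cite{global}, for quivers without flavour D7 branes. All charges are counted on the covering space $X$.

\begin{enumerate}
\item {\it D7 tadpole.} We place four D7 branes and their images on $D_O$, away from the singularities. The Freed-Witten condition \cite{fw} requires a gauge flux $F\equiv\frac12D_O\equiv\frac12D_b$ modulo integral classes. With the NS two-form $B_2=\frac12D_b$ we can take $\cF=F-B_2=0$, which gives a hidden $SO(8)$. This choice of $B_2$ is trivial on $S_1$, $S_2$ and $D_s$.

\item {\it D5 tadpole.} An anomaly free set of fractional branes on $S_1$ has no net D7 charge, and its D5 charge is a class $\beta$ with $K_{S_1}\cdot\beta=0$. Adding the image gives the odd class $\beta-\sigma_*\beta$. It has zero intersection with $S_1-S_2$, so it vanishes in rational homology because $h^{1,1}_-=1$.

\item {\it D3 tadpole.} The O7-plane and the D7 stack carry charges $-\chi(D_O)/6$ and $-\chi(D_O)/3$. With $N$ regular D3 branes at each singularity, giving the quiver $U(N)^{n+3}$, the condition is
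\begin{equation}
2N+N_{\rm flux}=4d+8=28,\ 32,\ 36\qquad(n=4,3,2).
\end{equation}

\item {\it The instanton.} $D_s$ is rigid and invariant, but it is not spin and it meets the D7 stack along the quartic curve $Z$. We must therefore check for charged zero modes, which could remove its contribution to the superpotential \cite{bmp,bg}. We use an instanton with orientifold-odd flux, an idea developed in \cite{fluxed}.

Let $h=-K_{D_s}$, let $e_1,e_2,e_3$ be disjoint exceptional curves on $D_s$, and set
\begin{equation}
\gamma=e_1+e_2-e_3,\qquad\cF_{E3}=\gamma-\tfrac12h.
\end{equation}
This flux has the half-integral shift that the Freed-Witten condition demands. The invariant classes on $D_s$ are the multiples of $h$, and $h^2=2$, $\gamma\cdot h=1$. So $\cF_{E3}\cdot h=0$ and $\sigma^*\cF_{E3}=-\cF_{E3}$, as required for an $O(1)$ instanton.

A brane on a divisor $D$ is described by a line bundle of class $F+\frac12K_D$ \cite{katz}. This is $\gamma-h$ for the instanton. For the D7 branes it is $D_b-D_s$, which restricts to $h$ on $Z$. The charged modes are given by the cohomology on $Z$ of the difference of these two classes, twisted by the normal bundle $-h$ of $D_s$. They are thus counted by $H^*(Z,\cO_Z(\gamma'))$ with $\gamma'=h-\gamma$.

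Both $\gamma$ and $\gamma'$ have degree $1$ and square $-3$. They are not effective, since an effective class of degree one is an exceptional curve. They have $h^2(\cO(\cdot))=0$ by Serre duality and $\chi=0$ by Riemann-Roch, so all their cohomology vanishes. As $Z\in|2h|$, there is an exact sequence
\begin{equation}
0\to\cO_{D_s}(K_{D_s}-\gamma)\to\cO_{D_s}(\gamma')\to\cO_Z(\gamma')\to0.
\end{equation}
The first term is Serre dual to $\cO_{D_s}(\gamma)$, so $H^*(Z,\cO_Z(\gamma'))=0$. This instanton has no charged zero modes, chiral or vector-like.
\end{enumerate}

The rest of this section is an effective field theory statement, and it rests on three standard assumptions that we have not verified. Three-form fluxes should fix the dilaton, complex structure and D7 moduli at small $g_s$ with $W_0\neq0$. The instanton prefactor $A_s$, summed over flux sectors, should be non-zero. The visible matter fields should have vanishing vevs at leading order.

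The D-terms of the quiver then set $J|_{S_i}=0$, as in \cite{global}. For $n=2,3$ this also fixes the fifth modulus $\eta$, which is the Fayet-Iliopoulos parameter of a non-anomalous $U(1)$. In all three models we are left with the two moduli in (\ref{J}). With the volume (\ref{vol}) and $W=W_0+A_se^{-aT_s}$, the leading potential is \cite{lvs}
\begin{equation}
V\propto\frac{8a^2|A_s|^2\sqrt{\tau_s}\,e^{-2a\tau_s}}{\cV}-\frac{4a|A_sW_0|\,\tau_s\,e^{-a\tau_s}}{\cV^2}+\frac{3\hat\xi|W_0|^2}{4\cV^3},
\end{equation}
where $\hat\xi=-\zeta(3)\chi(X)/(2(2\pi)^3g_s^{3/2})$. All three Euler numbers are negative, so $\hat\xi>0$. For $a\tau_s\gg1$ there is the usual non-supersymmetric AdS minimum at
\begin{equation}
\tau_s\simeq\Big(\frac{3\hat\xi}2\Big)^{2/3},\qquad\cV\simeq\frac{|W_0|\sqrt{\tau_s}}{4a|A_s|}\,e^{a\tau_s}.
\end{equation}
At large volume it lies well inside the range $0<t_s<2t_b$ found above.

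\section{Open Questions}

We now know exactly which smooth del Pezzo surfaces can be diagonal in toric hypersurfaces and complete intersections. No enlargement of the scans over these manifolds will produce a four-modulus model for $dP_1,\dots,dP_4$. One must either add a modulus or use a different kind of manifold, and the examples of section 4 show that both routes can work.

On the geometric side, we do not know whether an LVS geometry with $h^{1,1}=4$ exists for $n=1,2,3$. We also do not know whether a flop of a KS threefold can contain a diagonal $dP_n$ with $1\leq n\leq4$, as it can for $n=5$.

On the physical side, the next steps for the $dP_3$ model are to add the flavour branes used in realistic local constructions \cite{dkq}, to find explicit fluxes as in \cite{flux}, and to obtain a de Sitter uplift compatible with the instanton of section 5.

\end{document}
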